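# A short proof that exposure mappings cannot be tested

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Harshaw, Sävje and Wang proved that any test of one exposure-mapping model against a larger one has worst-case Type I and Type II errors summing to at least one. This holds for every design, every sample size and every attainable separation. We give a short proof of the full theorem. It rounds one alternative to the values $\pm1$ and then reindexes a finite sum. The only property of the null model it uses is that it contains the constant functions.

## 1. The theorem

We work in the setting of [1]. There are $n$ units and a measurable space $\Omega$ of interventions, for example $\{0,1\}^n$. Each unit $i$ has two *exposure mappings* [2], $h_i^0$ and $h_i^1$. These are measurable maps from $\Omega$ to finite sets. For $k=0,1$, the *exposure model* is

$$
\mathcal M_k=\bigl\{\,y:\Omega\to[-1,1]^n \;:\; y_i(z)=y_i(z')\text{ whenever }h_i^k(z)=h_i^k(z')\,\bigr\}.
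$$

The separation of $y$ from the null model $\mathcal M_0$ is

$$
g(y)=\frac1n\sum_{i=1}^n\;\sum_{e\in h_i^0(\Omega)}\;\sup\Bigl\{\bigl(y_i(z)-y_i(z')\bigr)^2 \;:\; h_i^0(z)=h_i^0(z')=e\Bigr\}.
$$

The $\delta$-separated alternative is $\mathcal M_1(\delta)=\{y\in\mathcal M_1:g(y)\ge\delta\}$.

A *procedure* consists of a probability measure $\mathcal D$ on $\Omega$, called the design, and a measurable test $\phi:\Omega\times\mathbb R^n\to\{0,1\}$. Its rejection probability at $y$ is

$$
\pi(y)=\mathbb E\,\phi\bigl(Z,y(Z)\bigr),\qquad Z\sim\mathcal D.
$$

Its overall error is

$$
\mathcal R(\mathcal D,\phi,\delta)=\sup_{y\in\mathcal M_0}\pi(y)+\sup_{y\in\mathcal M_1(\delta)}\bigl(1-\pi(y)\bigr).
$$

**Theorem 1** ([1, Theorem 3.1]). *If $\mathcal M_1(\delta)$ is nonempty, then $\inf_{\mathcal D,\phi}\mathcal R(\mathcal D,\phi,\delta)=1$.*

The statement in [1] also assumes $\mathcal M_0\subseteq\mathcal M_1$. We do not need that assumption.

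## 2. The proof

Let $S=\{-1,1\}^n$, and multiply vectors coordinatewise. We also regard each $s\in S$ as a constant function on $\Omega$, so that $S\subseteq\mathcal M_0$.

*Step 1: round.* The model $\mathcal M_1$ is a cube $[-1,1]^N$, with one coordinate for each unit $i$ and each value taken by $h_i^1$. The function $g$ is convex, being a sum of suprema of squares of linear forms. A convex function on an interval is largest at an endpoint. So we can start from any point of $\mathcal M_1(\delta)$ and move its coordinates to $\pm1$, one at a time, without decreasing $g$. This gives $u\in\mathcal M_1(\delta)$ with $u(z)\in S$ for all $z$.

*Step 2: reindex.* For every $s\in S$ we have $su\in\mathcal M_1$ and $g(su)=g(u)$, so $su\in\mathcal M_1(\delta)$. For each $z$, the map $s\mapsto s\,u(z)$ is a permutation of $S$. Hence, for any procedure,

$$
\sum_{s\in S}\pi(su)\;=\;\mathbb E\sum_{s\in S}\phi\bigl(Z,s\,u(Z)\bigr)\;=\;\mathbb E\sum_{s\in S}\phi(Z,s)\;=\;\sum_{s\in S}\pi(s).
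$$

Some $s$ therefore satisfies $\pi(su)\le\pi(s)$, and so

$$
\mathcal R(\mathcal D,\phi,\delta)\;\ge\;\pi(s)+1-\pi(su)\;\ge\;1.
$$

The test $\phi\equiv0$ has error exactly $1$. ∎

This completes the proof. It uses nothing from the sections below.

## 3. Previous work and what is new

Theorem 1 is due to Gao, Harshaw, Sävje and Wang [1]. It has since been discussed by Park [3] and by Tiwari and Basu [4]. The only earlier proof I know is the original one, in Section 3.4 and Appendix A of [1]. The table lists its components and what replaces them here.

| Component of the proof in [1] | In Section 2 |
|---|---|
| Characterize nested models by refinement maps, and rewrite $g$ in terms of the resulting "split sets" | Not needed |
| Build a null prior with an independent sign for each unit and each null exposure | The constant functions $s$ |
| Build an alternative prior by choosing a sign pattern on each split set and flipping the patterns independently | Round any one alternative to $u$, and take the functions $su$ |
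| Compute the separation under that prior, and prove a matching upper bound on all of $\mathcal M_1$ | Not needed, since rounding does not decrease $g$ |
| Prove a Le Cam-type bound by optimizing the test separately at each intervention, then show that the total variation distances vanish | Reindex one finite sum |

**What is borrowed.** The idea of using independent signs to make the observed outcome vector uniform on $S$ comes from [1]. It is also the principle behind the one-time pad [5]. The authors of [1] illustrate it on the special case of no effect against no interference (their Corollary 3.3 and Lemma 3.4). In that case, at maximal separation, our two families are the supports of their two priors. The fact that a convex function on a cube is maximized at a vertex is classical, and Step 1 includes its proof.

**What is new.** Two observations remove the general construction of [1] altogether.

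1. *The null family need not reflect the null exposure mappings.* The same $2^n$ constant functions serve for every null model, and one sign per unit is enough. The two exposure mappings therefore never have to be related to each other.
2. *The hard alternative need not be designed.* Any $\pm1$-valued member of $\mathcal M_1(\delta)$ works. Convexity produces one directly from the hypothesis that $\mathcal M_1(\delta)$ is nonempty, so we never have to determine which values of $\delta$ are attainable.

The next section records two further points. The same proof gives a more general theorem, and the families it uses cannot in general be made smaller.

## 4. Complements

### 4.1 Other null models and other separations

**Corollary 2.** *Let $G:\mathcal M_1\to\mathbb R$ be convex, with $G(sy)=G(y)$ for all $s\in S$ and $y\in\mathcal M_1$. For every design and every measurable test with values in $[0,1]$, there are a $\pm1$-valued maximizer $y$ of $G$ and a constant $s\in S$ such that $\pi(y)\le\pi(s)$.*

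*Consequently, the minimax error for testing any null model that contains $S$ against a nonempty set $\{y\in\mathcal M_1:G(y)\ge\delta\}$ is $1$.*

*Proof.* By the argument of Step 1, every point of $\mathcal M_1$ can be moved to a vertex without decreasing $G$. There are finitely many vertices, so some vertex $u$ maximizes $G$. Every $su$ is then also a maximizer, and Step 2 applies unchanged. ∎

For example, fix a design and take

$$
G(y)=\frac1n\sum_{i=1}^n\mathbb E\Bigl[\bigl(y_i(Z)-\mathbb E[\,y_i(Z)\mid h_i^0(Z)\,]\bigr)^2\Bigr].
$$

This is the mean square of the misspecification error considered in [6, 4]. It is a nonnegative quadratic form, hence convex, and it is unchanged when any $y_i$ is replaced by $-y_i$. So every level-$\alpha$ test has power at most $\alpha$ at some alternative whose mean squared misspecification, under the design actually used, is as large as possible.

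It is remarked in [1, Section 3.2] that "essentially any reasonable choice" of separation functional can be accommodated. Corollary 2 gives a precise sufficient condition.

### 4.2 The two families cannot be reduced

One might hope to simplify the proof further by using fewer functions, for instance one fixed null function and one fixed alternative. This already fails in the most basic instance of the theorem.

Let $\Omega=\{0,1\}^n$, let every $h_i^0$ be constant, and let $h_i^1(z)=z_i$. Then $\mathcal M_0$ consists of the constant functions, and $g(y)$ is the average of the squared unit-level treatment effects. Each effect lies in $[-2,2]$, so $g(y)\ge 4$ forces every effect to be $\pm2$. Hence

$$
\mathcal M_1(4)=\{sw:s\in S\},\qquad\text{where } w_i(z)=2z_i-1.
$$

**Proposition 3.** *In this instance, let $A\subseteq\mathcal M_0$ and $B\subseteq\mathcal M_1(4)$ be nonempty. The minimax error for testing $A$ against $B$ is $1$ if and only if $s\in A$ and $sw\in B$ for every $s\in S$.*

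*Proof.* Sufficiency is Step 2 with $u=w$.

For necessity, use the uniform design, so that $w(Z)$ is uniform on $S$. Write $Y=y(Z)$ for the observed outcome vector.

Suppose that $t\notin A$ for some $t\in S$. Reject exactly when $Y=t$. The rejection probability is $0$ throughout $A$ and $2^{-n}$ throughout $B$.

Suppose instead that $tw\notin B$ for some $t\in S$. Reject exactly when $Y\in S\setminus\{t\,w(Z)\}$. The rejection probability is $1$ throughout $B$. It is $1-2^{-n}$ at each constant in $S$, and $0$ at every other constant.

In both cases the overall error is at most $1-2^{-n}$. ∎

Thus, in this instance, any proof that works by exhibiting fixed indistinguishable subfamilies must use all $2^{n+1}$ functions $s$ and $sw$. The proof in Section 2 uses exactly these, and it uses at most $2^{n+1}$ functions for any pair of exposure models.

## References

[1] C. Gao, C. Harshaw, F. Sävje and Y. Wang. On the impossibility of specification testing of interference models based on exposure mappings. arXiv:2605.09726, 2026.

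[2] P. M. Aronow and C. Samii. Estimating average causal effects under general interference, with application to a social network experiment. *Annals of Applied Statistics* 11(4):1912–1947, 2017.

[3] Y. Park. A design-based approach to testing and inference in (quasi-)experiments with spillovers. arXiv:2607.08640, 2026.

[4] S. Tiwari and P. Basu. Randomization tests for model specification in causal inference under network interference. arXiv:2608.22890, 2026.

[5] C. E. Shannon. Communication theory of secrecy systems. *Bell System Technical Journal* 28:656–715, 1949.

[6] F. Sävje. Causal inference with misspecified exposure mappings: separating definitions and assumptions. *Biometrika* 111(1):1–15, 2024.
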